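# A sharp criterion for helical buckling of Skyrme-Faddeev solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A straight Skyrme-Faddeev soliton with $Q$ twists on $\mathbb R^2\times S^1$ is proved to undergo a buckling transition in the helical mode with $M\ge1$ coils if and only if $M<Q$. It is also proved that, contrary to the elastic rod picture, the straight soliton does not minimise the energy when the circle is long.

## 1 Introduction

Foster and Harland [1] found numerically that twisted solitons in the Skyrme-Faddeev model [2] on $\mathbb R^2\times S^1$ buckle as the circumference $P$ of the circle is reduced. They treated the Hopf degrees $Q=1,2,3$ and compared their simulations with the elastic rod model of [3]. In this article we treat buckling analytically, in the full field theory and for every Hopf degree.

A straight soliton with $Q$ twists per period can be perturbed towards a helix with $M\ge1$ coils per period, wound in the same sense as the twist. We call this mode *unstable* if the second variation of the energy takes a negative value on it, and *stable* otherwise. We will prove the following statements, in which $C_0,C_1,Q_0$ are positive absolute constants.

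* **(A)** If $M<Q$, the mode is unstable whenever $P\le C_0(Q-M)^2/Q$.
* **(B)** If $M<Q$, the mode is stable whenever $P/Q$ exceeds a threshold depending only on $M/Q$.
* **(C)** If $M\ge Q$, the mode is stable for every $P$.
* **(D)** The straight soliton does not minimise the energy in its topological sector if $P\ge C_1Q$. If $Q\ge Q_0$, it does not do so for any $P$.

Statements (A) and (B) establish a buckling transition for every $Q\ge2$. The other two correct the picture drawn in [1]. The rod model predicts instabilities with $(Q,M)=(1,1),(2,2),(3,3)$, and by (C) none of these is present in the field theory. It was also concluded in [1] that the straight soliton has least energy at large periods, and by (D) this fails for every $Q$.

Straight twisted solitons were discussed earlier in [4, 5], and their relaxation was simulated in [6, 7]. The model with a potential term was studied numerically in [8]. We are not aware of any previous proof of helical stability or instability for these solitons.

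Several of our ideas come from neighbouring subjects. The quartic term in the energy is known to be related to ideal fluid equilibria [9], and tightly twisted solitons turn out to resemble the Gold-Hoyle magnetic flux tube [10]. Our unstable perturbation is modelled on the kink modes of such tubes [11, 12], and the condition $M<Q$ is the analogue of the Kruskal-Shafranov condition. Proving stability by adding total derivatives is a classical method, which has been applied to planar chiral skyrmions in [13, 14, 15]. Those models have no quartic term. Loosely twisted solitons resemble Belavin-Polyakov lumps [16], with logarithmic corrections like those in [17]. For (D) we use a construction of the kind introduced by Lin and Yang [18].

In section 2 we derive the basic properties of straight solitons, and in section 3 we calculate the second variation. Section 4 contains estimates for short and long periods. The main results are proved in section 5 and discussed in section 6.

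## 2 Straight solitons

### 2.1 The profile function

Up to a constant factor, the energy per period of a map $\phi:\mathbb R^2\times S^1\to S^2$ is

$$E=\int\Big(\partial_i\phi\cdot\partial_i\phi+\tfrac12F_{ij}F_{ij}\Big)d^3x,\qquad F_{ij}=\phi\cdot\partial_i\phi\times\partial_j\phi .$$

There are two topological charges [1]: the degree on a cross-section, which we take to be 1, and the Hopf degree $Q\ge1$. In cylindrical coordinates a straight configuration is

$$\phi=\big(\sin f\cos(\theta+kz),\ \sin f\sin(\theta+kz),\ \cos f\big),\qquad k=2\pi Q/P,$$

where $f=f(r)$, $f(0)=\pi$ and $f(\infty)=0$. We write

$$s=\sin f,\qquad c=\cos f,\qquad w=r^{-2}+k^2,\qquad \omega=ws^2 .$$

Radial integrals run over $(0,\infty)$ unless limits are shown. The energy is $E=2\pi Pe$, where

$$e=E_2+E_4+k^2\!\int r(s^2+c'^2)\,dr,\qquad E_2=\int\Big(rf'^2+\frac{s^2}r\Big)dr,\qquad E_4=\int\frac{c'^2}{r}\,dr .$$

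By a *straight soliton* we mean any minimiser of $e$. Uniqueness will not be needed.

Minimisers exist by the direct method. Truncation allows us to assume $0\le f\le\pi$. The boundary condition at the origin survives the limit because of the Cauchy-Schwarz inequality

$$1+c(r)\le r\sqrt{E_4/2}.\tag{1}$$

If $f(R)\ge\pi/2$, then $e\ge2k\int_R^\infty r|c'|\,dr\ge2kR$. So the limit has $f\le\pi/2$ at large $r$, and finiteness of $e$ forces $f(\infty)=0$.

A minimiser is smooth for $r>0$ and solves

$$\big(r(1+\omega)f'\big)'=rwsc\,(1+f'^2).\tag{2}$$

Uniqueness for the initial value problem gives $0<f<\pi$, and also $f'\ne0$ wherever $f=\pi/2$. The value $\pi/2$ is taken at a single radius $r=a$, since otherwise the reflection $f\to\pi-f$ between two such radii would give a minimiser with a corner. By (2), a critical point of $f$ is a strict maximum if $r<a$ and a strict minimum if $r>a$. The boundary conditions then exclude critical points, so $f'<0$.

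Equation (2) implies

$$\Pi'=\frac{2c'^2}r-2k^2rs^2,\qquad \Pi:=r^2(f'^2+wc'^2-ws^2).\tag{3}$$

Both $\Pi'$ and $\Pi/r$ are integrable, so $\Pi$ vanishes at $0$ and $\infty$. Integrating (3), and then using the Cauchy-Schwarz inequality, we obtain

$$E_4=k^2\!\int rs^2\,dr,\qquad E_4\ge k\int sc'\,dr=\frac{\pi k}2 .\tag{4}$$

### 2.2 Bounds on the slope

Introduce a coordinate $t\in\mathbb R$ by $dt=\sqrt w\,dr$, and denote $d/dt$ by a dot. Define

$$y=\frac1{\sqrt{1+k^2r^2}},\qquad h=1-y^2,\qquad \varepsilon=hy,\qquad b=\frac{\omega}{1+\omega},\qquad \mathcal D=\frac d{dt}+\varepsilon,$$

$$\mu=-\dot f/s>0,\qquad Y=c(1+\mu^2)+2\mu y^3 .$$

Then $0<\varepsilon<1/2$, and

$$\dot y=-\varepsilon y,\qquad \dot h=2hy^3,\qquad \dot c=\mu s^2,\qquad \dot\omega=-2\omega(y^3+c\mu).$$

Equation (2) takes each of the equivalent forms

$$\mathcal D\mu=c(\mu^2-1)+bY,\qquad \mathcal D(\omega\mu)=-bY,\qquad (rf')'=rws(c-bY).\tag{5}$$

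We will also use $\nu=\mu/y=r\,\frac{d}{dr}\log\cot(f/2)$. We claim that, for every $k$,

$$1+c\mu>0,\qquad \mu\le4,\qquad (1+2k^2s^2)\nu^2\ge1\ \text{ for } r\le a.\tag{6}$$

For the first bound put $J=-c\mu$. Wherever $J\ge1$, equation (5) gives

$$-\dot J=\mu^2-c^2+\varepsilon J+b(J^2-2Jy^3+c^2)\ge J^2-1+(1-b)s^2 .$$

So if $J\ge1$ somewhere, $J$ blows up at a finite earlier value of $t$, which is impossible.

The first bound gives $\mu<2$ where $c\le-1/2$. The same holds where $c\ge1/2$, since there $\mu\ge2$ would imply $\dot\mu\ge\mu^2/8$ and blow-up. Wherever $\mu\ge1$, equation (5) gives $d\mu/dc\le8/3$ for $-1/2\le c\le0$, and $d\mu/dc\ge-2/3$ for $0\le c\le1/2$. This proves the second bound.

For the third, write (2) on $r\le a$ as

$$(1+\omega)\,r\nu'=\frac{2s^2}{r^2}\,\nu(1-|c|\nu)+|c|\big[1+k^2r^2-(1+2k^2s^2)\nu^2\big].$$

Wherever the bound fails, both $\nu$ and $s$ are increasing. It therefore fails by at least a fixed amount at all smaller radii. The equation then bounds $r\nu'/\nu$ below by a positive constant near $0$. This makes $\nu/r$ integrable at $0$, contradicting $f(0)=\pi$.

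It follows from (6) that

$$y(1-k^2s^2)\le\mu\le1+2s^2\qquad\text{where } c\le-1/2.\tag{7}$$

Hence $r(\log s)'=1+O(s^2+r^2)$ near $0$. Integrating and using (5), we find $s=f_0r+O(r^3)$, $f'=-f_0+O(r^2)$ and $f''=O(r)$ for some $f_0>0$. At infinity $(rf')'/r=(k^2+o(1))f$, so $f$ decays exponentially by comparison. By (5) and (6), so do $f'$ and $f''$.

## 3 Helical perturbations

### 3.1 The second variation

Put $n=M/Q$ and $q=nk=2\pi M/P$. The helical mode with $M$ coils consists of the following perturbations of the polar and azimuthal angles of $\phi$:

$$f\to f+\sigma u(r)\cos(\theta+qz),\qquad \theta+kz\to\theta+kz+\sigma v(r)\sin(\theta+qz).$$

The sign of $M$ agrees with that in [1]. For a map with polar angle $F$ and azimuthal angle $\chi$, the energy density is

$$|\nabla F|^2+\sin^2\!F\,|\nabla\chi|^2+|\nabla\cos F\times\nabla\chi|^2.$$

Let $G=\nabla(\theta+kz)$ and $K=\nabla(\theta+qz)$. Expanding, and averaging over $\theta$, we find that the term of order $\sigma^2$ in $E$ is $\pi P\sigma^2H_q$, where

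$$\begin{aligned}H_q=\int r\Big\{&u'^2+s^2v'^2+|K|^2(u^2+s^2v^2)+w(c^2-s^2)u^2+4(G\cdot K)sc\,uv\\&+|(su)'G-c'vK|^2+|G\times K|^2s^2u^2-2(G\cdot K)c'(suv)'-wc'(cu^2)'\Big\}dr .\end{aligned}\tag{8}$$

We write $\eta=sv$ and $\psi=(u,\eta)$. Formula (8) applies initially to $\psi$ with compact support in $(0,\infty)$. Since $\nabla\phi$ is bounded, $H_q$ is continuous in the $H^1$ norm of the perturbation, whose square is equivalent to

$$\int r\big(|\psi'|^2+|\psi|^2+(u-\eta)^2/r^2\big)dr .$$

The usual logarithmic cut-off shows that compactly supported $\psi$ are dense in this norm. So stability may be tested on compactly supported $\psi$, and instability on any $\psi$ of finite norm.

The $q$-dependent part of (8) is

$$\begin{aligned}H_q-H_0=\int r\Big\{&q^2\big[u^2+(s^2+c'^2)v^2\big]+(q^2-2kq)\frac{s^2u^2}{r^2}\\&+2kq\big[2sc\,uv-c'v(su)'-c'(suv)'\big]\Big\}dr .\end{aligned}\tag{9}$$

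Each term is continuous in the norm, so (9) holds for all $\psi$ of finite norm.

### 3.2 Rigid displacements

Translation in the plane is generated by $\psi_T=(f',-s/r)$, which has finite norm. Differentiating the field equation shows that $\psi_T$ lies in the kernel of $H_0$.

Now take $u=f'$ and $v=-1/r+v_1$. Then $H_0$ has the same value as it does on $u=0$, $v=v_1$. The last square bracket in (9) becomes $(s^2+c'^2)'v+c'^2v'$. One integration by parts gives

$$\begin{aligned}H_q=\int r\Big\{&s^2(v_1'^2-2kq\,v_1')+q^2f'^2+\frac{q^2c'^2}{r^2}\\&+(s^2+c'^2)\Big[\frac{v_1^2}{r^2}-\frac{2kq\,v_1}r+q^2\Big(v_1-\frac1r\Big)^2\Big]\Big\}dr .\end{aligned}\tag{10}$$

### 3.3 A second form

We will also need (8) in the coordinate $t$. Set

$$\gamma=\frac{G\cdot K}w=1+(n-1)h,\qquad \beta^2=\frac{|G\times K|^2}{w^2}=(n-1)^2hy^2,$$

so that $|K|^2/w=\gamma^2+\beta^2=1+(n^2-1)h$. Note that $rw\,dr=dt/y$, and that $\int\mathcal DZ\,dt/y=0$ for compactly supported $Z$. We write $\simeq$ for equality up to a term $\mathcal DZ$.

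After division by $w$, the last two terms of (8) are $-\omega\mu\big[2\gamma\frac{d}{dt}(u\eta)+\frac d{dt}(cu^2)\big]$. Integrating them by parts with the help of (5) gives $H_q=\int\mathcal L_n\,dt/y$, where

$$\begin{aligned}\mathcal L_n={}&\dot u^2+(\dot\eta+\mu c\eta)^2+(\gamma^2+\beta^2)(u^2+\eta^2)+(c^2-s^2-bcY)u^2+2\gamma(2c-bY)u\eta\\&+\omega\big[(\dot u-\mu cu-\gamma\mu\eta)^2+\beta^2(u^2+\mu^2\eta^2)+2\mu\dot\gamma\,u\eta\big].\end{aligned}\tag{11}$$

## 4 Short and long periods

From now on $C$ denotes a positive constant whose value may change from line to line. It is absolute unless we say otherwise.

### 4.1 Short periods

Suppose that $k\ge1$. We first show that $E_4$ dominates $E_2$. Put $r_1=E_4^{-1/2}$ and $r_2=E_4^{1/2}/k$. By (4), $r_1\le r_2$ and $\int rs^2dr=r_2^2$. Splitting the integrals at these radii, and using $s^2\le2(1+c)$ with (1), gives

$$\int\frac{s^2}r\,dr\le\sqrt2+\log\frac{E_4}k+1,\qquad \int s^2\,dr\le2r_2 .$$

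A fixed trial profile shows that $e\le Ck^2$, so $\int rc'^2dr\le C$. Hence

$$\frac{\pi a}4\le\int_a^\infty rsc'\,dr\le Cr_2 .$$

Since $\nu\le4(1+kr)$ by (6), and $1-c\le s^2$ for $r\ge a$, we have

$$\int rf'^2dr=\int\nu c'\,dr\le8+4k\int(1-c)\,dr\le8+8k(a+r_2).$$

Together these estimates give

$$E_2\le C\sqrt{E_4}\qquad(k\ge1).\tag{12}$$

Next we evaluate weighted integrals of $c'^2$. Let $x=kr$, and let $V(x)$ be continuous with $|V|\le C/(1+x^2)$. Define

$$\bar V=\int_0^\infty\frac{x^3V}{(1+x^2)^2}\,dx,\qquad m(x)=\frac{1+x^2}{x^2}\int_0^x\frac{\tilde x^3V(\tilde x)-2\bar V\tilde x}{(1+\tilde x^2)^2}\,d\tilde x .$$

The last integral tends to zero as $x\to\infty$, so $|m|+|xm_x|\le C/(1+x^2)$. By (3), the identity $\int(m\Pi)'dr=0$ reads

$$\int r\Big\{xm_x(f'^2+wc'^2-ws^2)+2m\Big(\frac{c'^2}{r^2}-k^2s^2\Big)\Big\}dr=0 .$$

Inside the braces, the coefficient of $k^2c'^2$ is $V-2\bar V/x^2$. The coefficients of $f'^2$ and $s^2/r^2$ are bounded. Therefore

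$$\Big|k^2\!\int rc'^2\,V\,dr-2\bar VE_4\Big|\le CE_2 .\tag{13}$$

For large $k$ this says that, on average, $c'$ is proportional to $r/(1+k^2r^2)$, as in the Gold-Hoyle tube.

### 4.2 Long periods: energy

Suppose now that $k$ is small, and write $\ell=\log(1/k)$. Completing the square gives

$$\Delta:=e-4=\int r\Big(f'+\frac sr\Big)^2dr+E_4+k^2\!\int r(s^2+c'^2)\,dr .$$

Consider the trial profile

$$\tan(f/2)=k^{-1/2}\max(r^{-1}-k^2r,\,0).\tag{14}$$

It vanishes for $r\ge1/k$. It satisfies $|f'+s/r|\le4k^{3/2}$ and $|f'|+s/r\le C\sqrt k/(1+kr^2)$. So it has $E_2+E_4\le4+Ck$, and the minimiser has $\Delta\le Ck\ell$.

For a lower bound, let $T=\tan(f/2)$ for the minimiser. On $r\ge a$ we have $T\le s$ and $|(rT)'|\le r|f'+s/r|$. Hence $|rT-a|\le r\sqrt{\Delta/2}$, so that $s\ge a/(2r)$ for $a\le r\le a/\sqrt{2\Delta}$. Also $E_4\ge2/a^2$ by (1), and $\log(1/(2\Delta))\ge\ell/2$. It follows that

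$$Ck\ell\ \ge\ \Delta\ \ge\ \frac2{a^2}+\frac{k^2a^2\ell}{16}\ \ge\ k\sqrt{\ell/2}.\tag{15}$$

In particular $a=k^{-1/2+o(1)}$ as $k\to0$.

### 4.3 Long periods: profile

For small $k$ we also need the pointwise estimates

$$s\le\frac{Car}{a^2+r^2},\qquad |\mu-1|\le C\big(a^{-2}+\sqrt{kr}\big),\qquad w|Y|\le\frac C{a^2}.\tag{16}$$

On $r\le a$, the third bound in (6) gives $dr/r=dc/(\nu s^2)\le(s^{-2}+k^2)\,dc$. Integration yields $s\le Cr/a$, and hence $\omega\le C/a^2$ everywhere.

Now regard (5) as a linear equation for the bounded function $\mu-1$:

$$\frac d{dt}(\mu-1)=c(1+\mu)(\mu-1)-\varepsilon\mu+bY,\qquad \varepsilon\le\sqrt{kr},\quad |bY|\le C\omega .$$

On $r\le10a$ the coefficient $c(1+\mu)$ is bounded, and is at most $-1/2$ outside a $t$-interval of bounded length. Integrating forwards from $t=-\infty$ proves the second estimate in this region. Thus $\nu$ is close to 1 on $[a,10a]$, and so $c\ge9/10$ for $r\ge10a$.

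On $r\ge10a$ we integrate backwards from $t=+\infty$. Here $Y\ge0$, $\omega$ is decreasing and $\dot r\le r$, so we obtain $-C\omega\le\mu-1\le C\sqrt{kr}$. This completes the second estimate. It also gives $\nu\ge1-C/r^2$, because $\omega\le2/r^2$ when $kr\le1$ and $\nu\ge\sqrt2\mu$ otherwise. Integrating this inequality gives $s\le Ca/r$, which completes the first estimate.

The third estimate follows from (7), the boundedness of $Y$, and the identity

$$Y=(1+c)(1+\mu^2)-(\mu-1)^2-2\mu(1-y^3).$$

## 5 Buckling of Skyrme-Faddeev solitons

### 5.1 Fewer coils than twists: instability

Let $0<n<1$ and $k\ge1$. In (10) take $v_1=kqr\,\xi(kr)$, where $|\xi|+|x\xi_x|\le C/(1+x^2)$. The terms containing $f'^2$ and $s^2$ are bounded by $Cq^2E_2$, so

$$\frac{H_q}{q^2}\le2E_4+k^2\!\int rc'^2\,V\,dr+CE_2,\qquad V=(1+n^2x^2)\xi^2-2(1+n)\xi .$$

By (12) and (13),

$$H_q/q^2\le2(1+\bar V)E_4+C\sqrt{E_4}.$$

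To choose $\xi$ we use the elementary integral

$$I(n)=\int_0^\infty\frac{x^3\,dx}{(1+x^2)^2(1+n^2x^2)}=\frac{n^2-1-2\log n}{2(1-n^2)^2}.$$

If $n\ge1/10$, take $\xi=(1+n)/(1+n^2x^2)$. Expanding the logarithm about $n=1$ gives

$$1+\bar V=1-(1+n)^2I(n)=-\sum_{i\ge1}\frac{(1-n)^i}{i+2}\le-\frac{1-n}3 .$$

If $n<1/10$, take $\xi=1/(1+x^2/100)$. Then $V\le-\xi$, so $1+\bar V\le1-I(1/10)<-1/3$. In both cases

$$H_q/q^2\le-\tfrac23(1-n)E_4+C\sqrt{E_4},$$

with an absolute constant $C$.

By (4) the right hand side is negative once $k(1-n)^2$ exceeds an absolute constant. Since $k(1-n)^2=2\pi(Q-M)^2/(QP)$, this proves **(A)**.

### 5.2 Fewer coils than twists: stability

Fix $0<n<1$ and let $k\to0$. In this subsection constants may depend on $n$.

Put $\psi_\pm=(u\pm\eta)/\sqrt2$. Equation (5) gives

$$(\dot\eta+\mu c\eta)^2\simeq\dot\eta^2+(c^2-\mu^2s^2-bcY)\eta^2 .$$

We insert this in (11) and discard the squares multiplying $\omega$. What remains of $w\mathcal L_n$ is

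$$\sum_\pm\Big[\psi_\pm'^2+\frac{(c\pm1)^2-s^2}{r^2}\psi_\pm^2+k^2\big((c\pm n)^2-s^2\big)\psi_\pm^2\Big],$$

with an error of at most $C\omega\big(w|Y|+|\mu-1|+k^2\big)|\psi|^2$.

After integration against $r\,dr$, the first two terms may be replaced by

$$\Big(\psi_\pm'+\frac{c\pm1}r\psi_\pm\Big)^2+(\nu-1)\frac{s^2}{r^2}\psi_\pm^2 .$$

Moreover $\nu\ge\mu$, $(c\pm n)^2\ge(1-n)^2-2s^2$ and $k^2s^2=h\omega$. So (16) gives

$$H_q[\psi]\ge\mathcal N-C\int r\omega\Big(a^{-2}+\min(1,\sqrt{kr})\Big)|\psi|^2dr,\tag{17}$$

where

$$\mathcal N=\int r\Big\{\sum_\pm\Big(\psi_\pm'+\frac{c\pm1}r\psi_\pm\Big)^2+(1-n)^2k^2|\psi|^2\Big\}dr .$$

By density, (17) holds for all $\psi$ of finite norm.

The $+$ component of $\psi_T$ is nowhere zero. So every perturbation can be written as $\alpha\psi_T+\psi$, with $\alpha\in\mathbb R$ and $\psi_+(a)=0$. For such $\psi$ we claim that

$$|\psi(r)|^2\le C\big(\ell+|\log(r/a)|\big)\,\mathcal N\qquad(r\le1/k).\tag{18}$$

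To see this, let $\varphi_\pm$ solve $r\varphi_\pm'+(c\pm1)\varphi_\pm=0$ with $\varphi_\pm(a)=1$. Then $\varphi_-$ is increasing, while $\varphi_+$ is decreasing and, by (16), bounded. The squares in $\mathcal N$ equal $\varphi_\pm^2\big((\psi_\pm/\varphi_\pm)'\big)^2$. The last term in $\mathcal N$ provides a radius $r_*\in[1/k,2/k]$ at which $|\psi|^2\le C\mathcal N$. Integrating $(\psi_+/\varphi_+)'$ from $a$ and $(\psi_-/\varphi_-)'$ from $r_*$, and applying the Cauchy-Schwarz inequality, gives (18).

On $r\le1/k$ we have $\omega\le Ca^2/(a^2+r^2)^2$. By (18), this region contributes at most $C\ell(a^{-2}+\sqrt{ka})\mathcal N$ to the integral in (17). On $r\ge1/k$ we have $\omega\le Ck^4a^2$, so this region contributes at most $Ck^2a^2\mathcal N$. Hence $H_q[\psi]\ge\mathcal N/2$ for small $k$.

Setting $v_1=0$ in (10) gives $H_q[\psi_T]=q^2(E_2+2E_4)\ge4q^2$.

It remains to bound the cross term. Since $\psi_T$ is in the kernel of $H_0$, this term is obtained by polarising (9). We integrate by parts so that no derivatives fall on $\psi$. By (5) and (6), $|\psi_T|\le C\sqrt\omega$ and $|c''|+|c'|/r\le C\omega\le C$. Therefore

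$$|H_q(\psi_T,\psi)|\le Ck^2\!\int r\sqrt\omega\,|\psi|\,dr\le Ck^2\Big(a\ell^{3/2}+\frac{\sqrt{E_4}}k\Big)\sqrt{\mathcal N}.$$

Here we used (18) on $r\le1/k$, and (4) with $\omega\le2k^2s^2$ on $r\ge1/k$. By (15) the right hand side is $o(k)\sqrt{\mathcal N}$. Thus, for sufficiently small $k$,

$$H_q[\alpha\psi_T+\psi]\ge4n^2k^2\alpha^2-o(k)\,|\alpha|\sqrt{\mathcal N}+\tfrac12\mathcal N\ge0 .$$

This proves **(B)**.

### 5.3 As many coils as twists

Now let $n=1$, with $k$ arbitrary. We will add total derivatives to $\mathcal L_1$ so as to make it non-negative at every point. Define

$$\delta=cu+\eta,\qquad A=\dot u-\mu\delta,\qquad B=\dot\eta+\mu c\eta+\mu u,$$

so that $\dot\delta=c\dot u+B-\mu c\delta$. Adding $\mathcal D[\mu(cu^2+2u\eta)]$ to (11) and using (5) gives

$$\mathcal L_1\simeq\omega A^2+\dot u^2+2\mu\delta\dot u+B^2+\delta^2 .$$

Next subtract $\mathcal D(\lambda\delta^2)$, where $\lambda(t)$ is locally Lipschitz, and put $L=2\mu-c\lambda$. Completing squares gives

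$$\mathcal L_1\simeq\omega A^2+(A+L\delta)^2+(B-\lambda\delta)^2+R\delta^2,\tag{19}$$

$$R=1-(\mu-c\lambda)^2-\lambda^2+2c\mu\lambda-\mathcal D\lambda .$$

The first two squares sum to at least $bL^2\delta^2$. So it is enough to make $S:=R+bL^2$ non-negative. We choose

$$\lambda=\frac{\max(\mu^2-1,0)}p,\qquad p=1+c\mu,$$

which is permitted because $p>0$ by (6).

Almost everywhere on the set where $\mu\le1$, we have $R=1-\mu^2\ge0$.

Where $\mu>1$, we have $\partial\lambda/\partial\mu=L/p$ and $\partial\lambda/\partial c=-\mu\lambda/p$. Also

$$L=\mu+\frac{\mu+c}p\ge\mu+1,\qquad Y=Lp-2\mu(1-y^3).\tag{20}$$

Equation (5) gives

$$\mathcal D\lambda=c\lambda L-\frac{\mu^2s^2\lambda}p-\varepsilon\Big(\frac{\mu L}p-\lambda\Big)+\frac{bLY}p .$$

The terms in $R$ that contain neither $\varepsilon$ nor $b$ sum to $\lambda(2c\mu-p-\lambda+\mu^2s^2/p)$, which vanishes identically. Using (20) in the remaining terms, we find

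$$S=\frac{\varepsilon\,(1+\mu L-\mu^2)}p+\frac{2b\mu L(1-y^3)}p\ \ge\ \frac{2b\mu L(1-y^3)}p\ >\ 0 .\tag{21}$$

So the mode with $M=Q$ is stable at every period.

### 5.4 More coils than twists

Let $n>1$, again with $k$ arbitrary. Put

$$g=\gamma-1=(n-1)h,\qquad \zeta=y^3/\gamma,\qquad j=\dot\gamma/\gamma=2g\zeta .$$

A short calculation gives $\mathcal D(\omega j)=-\omega j(j+2\varepsilon+2c\mu)$. Subtracting $\mathcal D(\omega ju^2)$ therefore turns the second line of (11) into

$$\omega\big[(A-d)^2+\beta^2(u^2+\mu^2\eta^2)+2\varepsilon ju^2\big],\qquad d=g(\mu\eta+2\zeta u).$$

The first line of (11) exceeds its value at $n=1$ by

$$(n+1)g(u^2+\eta^2)+2g(2c-bY)u\eta .$$

We apply (19) with the same $\lambda$ as before, and use the inequality $\omega(A-d)^2+(A+L\delta)^2\ge b(d+L\delta)^2$. After discarding some squares we obtain $H_q\ge\int\mathcal F\,dt/y$, where

$$\mathcal F=b(d+L\delta)^2+R\delta^2+2g\big[u^2+\eta^2+(2c-bY)u\eta\big]+(n-1)g(1+\omega y^2)u^2 .$$

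We will show that $\mathcal F\ge0$ almost everywhere.

**The region $\mu\le1$.** Here $R\ge0$. The number $2c-bY$ lies between $2c$ and $2c-Y=c(1-\mu^2)-2\mu y^3$. The latter has modulus at most $1-\mu^2+2\mu\le2$. So the square bracket is non-negative, and $\mathcal F\ge0$.

Where $\mu>1$ we expand the first square in $\mathcal F$, and discard $bd^2$ and $2g(1-b)(u^2+2cu\eta+\eta^2)$. This leaves

$$\mathcal F\ge S\delta^2+2gb\,\mathcal W+(n-1)g(1+\omega y^2)u^2,\tag{22}$$

$$\mathcal W=u^2+\eta^2+(2c-Y)u\eta+L(\mu\eta+2\zeta u)\delta .$$

**The region $\mu>1$, $c\ge0$.** Here $\mu+1\le L\le2\mu$. By (20),

$$\mathcal W=(1+2cL\zeta)u^2+(1+L\mu)\eta^2+\big[2c-L+2\mu(1-y^3)+2L\zeta\big]u\eta .$$

For fixed $c$ and $\mu$ this is affine in $(y^3,\zeta)$, and $0\le\zeta\le y^3\le1$. So it suffices to check the discriminant at the three vertices of this triangle:

$$\begin{aligned}(0,0):&\quad(2c+2\mu-L)^2\le(1+\mu)^2\le4(1+L\mu),\\(1,0):&\quad(2c-L)^2\le4+2L\mu\le4(1+L\mu),\\(1,1):&\quad(2c+L)^2\le4+4cL+2L\mu\le4(1+2cL)(1+L\mu).\end{aligned}$$

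Thus $\mathcal W\ge0$, and $\mathcal F\ge0$.

**The region $\mu>1$, $c<0$.** Here $0<p<1$. Eliminating $\eta$ in favour of $\delta$ gives

$$\mathcal W=(1+L\mu)\delta^2+\big[(y^3+c\mu)^2+1-y^6\big]u^2+\big[2\mu(1-y^3)+L\kappa\big]u\delta,$$

where $\kappa=1+2\zeta-2p$. The two diagonal coefficients are at least $\mu^2$ and $(1-y^3)^2$ respectively. Hence $\mathcal W\ge-L|\kappa u\delta|$.

The other two terms in (22) sum to at least $2g|u\delta|\sqrt{S(1+\omega y^2)/h}$. It therefore suffices to prove that

$$S(1+\omega y^2)/h\ge b^2L^2\kappa^2 .\tag{23}$$

From (20) we have $\mu/p\ge L/(1+p)$. The Cauchy-Schwarz inequality gives $(1+\omega y^2)/b\ge(1+y)^2$. Also

$$(1+y)^2(1-y^3)/h=(1+y)(1+y+y^2)\ge1+5y^3 .$$

By (21), the left hand side of (23) is therefore at least $b^2L^2(2+10y^3)/(1+p)$.

If $\kappa\le0$, then $|\kappa|\le1$ and $(1+p)\kappa^2\le2$. If $\kappa>0$, then $\kappa\le(1+2\zeta)(1-2p/3)$. Since $(1+p)(1-2p/3)^2\le1$ on $[0,1]$, this gives $(1+p)\kappa^2\le(1+2\zeta)^2\le1+8y^3$. In both cases (23) holds.

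So $H_q\ge0$ for all $n>1$ and all $k$. Together with subsection 5.3, this proves **(C)**.

### 5.5 Configurations of lower energy

Finally we compare the straight soliton with a configuration in which an untwisted string is accompanied by localised lumps carrying the Hopf degree.

For each positive integer $N$ there is a map $S^2\to S^2$ of degree $N$ which fixes the north pole and has Lipschitz constant at most $C\sqrt N$. To construct it, wrap each of $N$ disjoint discs of radius comparable to $N^{-1/2}$ once around the sphere, and send everything else to the north pole.

Precompose this map with a fixed Lipschitz map of the unit ball which has Hopf degree 1 and sends the boundary to the north pole. The result has Hopf degree $N^2$. After dilation to radius $\sqrt N$ its gradient is bounded by $C$, so its energy is at most $CN^{3/2}$. By Lagrange's theorem $Q$ is a sum of at most four positive squares. Hence at most four such balls, of radii at most $Q^{1/4}$, carry Hopf degree $Q$ with total energy at most $CQ^{3/4}$.

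For the string we take the $z$-independent field with profile (14), where $k$ is replaced by an arbitrarily small parameter. It has degree 1 on cross-sections and Hopf degree 0. It is constant outside a cylinder, and its energy is arbitrarily close to $8\pi P$. If $P>2Q^{1/4}$, the balls can be placed disjointly outside the cylinder, and the Hopf degrees add. So in the sector of the straight soliton

$$\inf E\le8\pi P+CQ^{3/4}\qquad(P>2Q^{1/4}).\tag{24}$$

On the other hand, when $P/Q$ is large, (15) shows that the straight soliton has

$$E\ge8\pi P+4\pi^2Q\sqrt{\tfrac12\log\frac P{2\pi Q}} .$$

This exceeds (24) when $P\ge C_1Q$, for a sufficiently large absolute constant $C_1$.

Now let $Q\ge2$. If $P\le C_0Q/4$, the straight soliton is unstable by (A) with $M=1$. If $P>C_0Q/4$ and $Q$ is large, then (24) applies. By (4) the straight soliton has $e\ge4+2E_4\ge4+\pi k$, so that $E\ge8\pi P+4\pi^3Q$. This exceeds (24) for large $Q$, which completes the proof of **(D)**.

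## 6 Conclusions

We have determined exactly which helical modes with $M\ge1$ can destabilise a straight Skyrme-Faddeev soliton on $\mathbb R^2\times S^1$. They are $M=1,\dots,Q-1$, and each is stable at long periods and unstable at short ones. This confirms the instability seen numerically in [1] for $Q=2,3$, and extends it to all higher Hopf degrees.

The results also show two limitations of the elastic rod model. First, with the parameters of [1] it predicts instabilities up to $M\approx1.2\,Q$, whereas the field theory requires $M<Q$. In particular, the slight buckling reported in [1] for $Q=1$ cannot come from a linear instability in the predicted mode. Second, the twisting energy of a rod tends to zero as the rod is stretched. The excess energy $E-8\pi P$ of a straight soliton grows without bound, so it is eventually cheaper to store the Hopf degree in localised lumps.

Some questions remain open. We have not evaluated our constants, so the critical periods are still known only numerically. Our stability statements do not cover helices wound against the twist, or perturbations with a different dependence on $\theta$. It would also be interesting to prove that the buckled solitons exist as exact solutions.
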